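\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\Kl}{Kl}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[A short proof of $\ell^p$-improving]
{A short proof of $\ell^p$-improving for discrete spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Hughes's $\ell^p$-improving inequality for averages
over lattice spheres, for all $d \geq 4$ and $\frac{d+1}{d-1} \leq p \leq 2$.
We write the indicator function of the sphere exactly as a superposition of
Gaussians twisted by Ramanujan sums, and apply the Riesz--Thorin theorem to each
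of them. No approximation formula, frequency decomposition or restricted
weak-type argument is needed. The only deep input is Weil's bound for
Kloosterman sums to prime moduli.
\end{abstract}

\maketitle

\section{Introduction}

Averaging over a sphere improves integrability. By a theorem of Littman
\cite{Littman} and Strichartz \cite{Strichartz}, convolution with surface
measure on the unit sphere of $\R^d$ maps $L^{\frac{d+1}{d}}(\R^d)$ to
$L^{d+1}(\R^d)$. On the integer lattice the corresponding operators are
\[
A_\lambda f := N_d(\lambda)^{-1}\, {\bf 1}_{S_\lambda} * f,
\qquad
S_\lambda := \{ x \in \Z^d : |x|^2 = \lambda \},
\qquad
N_d(\lambda) := \# S_\lambda,
\]
and the issue is how fast their norms decay as $\lambda \in \N$ grows. This note
gives a new proof of the main theorem of \cite{Hughes}.

\begin{theorem}[Hughes]\label{theorem:main}
Let $d \geq 4$, $\frac{d+1}{d-1} \leq p \leq 2$ and $\epsilon > 0$. There is a
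constant $C = C(d,p,\epsilon)$ such that
\begin{equation}\label{eq:main}
\| A_\lambda f \|_{\ell^{p'}(\Z^d)}
\leq
C \lambda^{\epsilon - \frac{d}{2}(\frac{2}{p}-1)} \| f \|_{\ell^p(\Z^d)}
\end{equation}
for all $f \in \ell^p(\Z^d)$ and all $\lambda \in \N$, provided that
$4 \nmid \lambda$ if $d=4$.
\end{theorem}

\noindent
For $d=4$ the statement in \cite{Hughes} is for odd $\lambda$. As in \cite{KL},
the weaker condition $4 \nmid \lambda$ costs nothing.

\subsection{Motivation}

Apart from the $\epsilon$, the power of $\lambda$ in \eqref{eq:main} is optimal,
as one sees by taking $f$ to be the indicator function of a ball of radius
$2\sqrt{\lambda}$. Young's inequality gives only $d-2$ in place of $d$. The
proofs which close this gap all start from Magyar's approximation formula
\cite{Magyar}. This is an asymptotic expansion of the multiplier of $A_\lambda$
whose error term is controlled by Kloosterman's refinement of the circle method.
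We will see that it is easier to prove \eqref{eq:main} from scratch than to pass
through such an expansion.

\subsection{Comparison to recent works}

Independently of Hughes, Kesler--Lacey \cite{KL} proved \eqref{eq:main} for
$p > \frac{d+1}{d-1}$, with $\lambda^\epsilon$ replaced by a constant depending
on the number of prime factors of $\lambda$. Theirs is the shortest earlier
argument that we know. Both papers quote Magyar's formula, split its main term
into large and small moduli, and split the latter into high and low frequencies.
They estimate these pieces using the Fourier decay and the dimension of surface
measure, and then optimize the cutoffs to obtain a restricted weak-type
inequality. None of these steps occurs below. Our proof also gives the bound of
Kesler--Lacey; see Remark~\ref{remark:loss}.

Han--Yang \cite{HY} recently extended \eqref{eq:main} to the sharp range
$\frac{d+2}{d} \leq p \leq 2$. They use the same decomposition for dense sets,
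with a finer low frequency estimate, and add geometric incidence bounds for
sparse sets. We do not reprove this extension.

\subsection{Overview of the proof}

We begin with a partition of unity on the circle whose bump at $a/q$ has a shape
independent of $a$. It expresses ${\bf 1}_{S_\lambda}$ exactly in terms of
kernels $K_{q,\theta}$, each a Ramanujan sum of modulus $q$ times a complex
Gaussian. As far as $q$ is concerned, such a kernel has size at most $q$ and its
Fourier transform typically has size $q^{-\frac{d-1}{2}}$. Interpolating between
these gives the factor $q^{1-\frac{d+1}{p'}}$, which is $1/q$ at
$p = \frac{d+1}{d-1}$. So the endpoint of Theorem~\ref{theorem:main} comes down
to the harmonic series.

Partitions of unity of this kind constitute the delta method of
Duke--Friedlander--Iwaniec \cite{DFI} and Heath-Brown \cite{HB}; see \cite{BGHS}
and \cite[Proposition~1.2]{MV} for this point of view.
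Lemma~\ref{lemma:delta} is a Gaussian variant, which we derive from Poisson
summation on a planar lattice. Gaussian weights were used for discrete spherical
averages by Magyar--Stein--Wainger \cite{MSW}, and Kloosterman sums by Magyar
\cite{Magyar}. Interpolating at a fixed time and integrating afterwards is the
usual way to exploit dispersive estimates, and Kesler \cite[Section~5]{Kesler}
bounds similar pieces in the error term of the dyadic maximal function. Using
Weil's bound only at prime moduli is a standard economy, found for instance in
\cite{HB}. Our contribution is to observe that, after summing over $a$, a single
interpolation handles the whole operator.

\subsection{Organization of the paper}

Section~\ref{section:notation} fixes notation and lists the classical facts that
we use. Section~\ref{section:sphere} contains the entire proof, and
Section~\ref{section:questions} poses two questions.

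\section{Notation and classical facts}\label{section:notation}

\begin{itemize}
\item
$X \lesssim Y$ means $|X| \leq CY$, where $C$ depends only on $d$ and on any
subscripts. The exponent $p'$ is defined by $\frac1p + \frac1{p'} = 1$.
\item
$e(z) := e^{2\pi i z}$ for $z \in \C$, and
$\widehat{K}(\xi) := \sum_{x \in \Z^d} K(x) e(-x \cdot \xi)$.
\item
$c_q(n) := \sum_{a \in (\Z/q)^*} e(an/q)$ is the Ramanujan sum. It is
multiplicative in $q$.
\item
$\varpi$ always denotes a prime, and $\bar{a}$ is the inverse of $a$ modulo
$\varpi$.
\end{itemize}

Besides Poisson summation and the evaluation of Gauss sums modulo a prime, we
use four facts.

\smallskip
\noindent\emph{Interpolation.}
If $K \in \ell^1(\Z^d)$, $1 \leq p \leq 2$ and $s := 2/p'$, then the theorems of
Plancherel and Riesz--Thorin give
\begin{equation}\label{eq:RT}
\| K * f \|_{\ell^{p'}}
\leq
\| K \|_{\ell^\infty}^{1-s} \, \| \widehat{K} \|_{L^\infty}^{s} \,
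\| f \|_{\ell^p}.
\end{equation}

\noindent\emph{The size of the sphere.}
For $d$ and $\lambda$ as in Theorem~\ref{theorem:main},
\begin{equation}\label{eq:count}
N_d(\lambda) \gtrsim \lambda^{\frac{d}{2}-1}.
\end{equation}
Indeed, Jacobi's formula $N_4(n) = 8\sum_{k \mid n,\, 4 \nmid k} k$ gives
$N_4(n) \geq 8n$ when $4 \nmid n$. For $d \geq 5$, apply this to
$n = \lambda - |y|^2$ for each of the $\gtrsim \lambda^{\frac{d-4}{2}}$ points
$y \in \Z^{d-4}$ with $|y|^2 \leq \lambda/2$ and $\lambda - |y|^2$ odd.

\smallskip
\noindent\emph{The bounds of Weil and Sali\'e}
(\cite{Weil,Salie}; see \cite[Chapters 11 and 12]{IK}).
Let $\varpi$ be odd, and let $\psi$ be the trivial or the quadratic character
modulo $\varpi$. If $u,v \in \Z$ and $\varpi \nmid u$, then
\begin{equation}\label{eq:Weil}
\Big| \sum_{a=1}^{\varpi-1} \psi(a)\, e\Big( \frac{ua + v\bar{a}}{\varpi} \Big) \Big|
\leq 2\sqrt{\varpi}.
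\end{equation}

\noindent\emph{Sums of Gaussians.}
For $u \in \R$ and $\sigma > 0$,
\begin{equation}\label{eq:Gaussian}
\Big| \sum_{j \in \Z} e^{-\pi (j-u)^2/\sigma^2} - \sigma \Big| \leq 1.
\end{equation}
Indeed, $e^{-\pi(t-u)^2/\sigma^2}$ has integral $\sigma$ and maximum $1$, its
superlevel sets are intervals, and the number of integers in an interval differs
from its length by at most $1$.

\section{The discrete spherical averages}\label{section:sphere}

Fix $\lambda \in \N$. For $q \in \N$ and $\theta \in \R$ we abbreviate
\[
z := \theta + i/\lambda
\qquad \text{and} \qquad
\rho := q \sqrt{\lambda}\, |z| .
\]
Note that $\rho^2 = q^2/\lambda + q^2 \lambda \theta^2$, so that
$\rho \geq q/\sqrt{\lambda}$. Our first lemma detects the equation $n=0$.

\begin{lemma}\label{lemma:delta}
There are a continuous function $g : (0,\infty) \to \R$ with
$|g(r)| \lesssim e^{-r^2}$, independent of $\lambda$, and a number
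$0 < \kappa_\lambda \leq 3$ such that
\begin{equation}\label{eq:delta}
{\bf 1}_{\{0\}}(n)
=
\kappa_\lambda \sum_{q=1}^\infty \int_\R g(\rho)\, c_q(n)\, e(nz) \, d\theta
\quad \text{for all} \quad n \in \Z.
\end{equation}
\end{lemma}

We will take $n = |x|^2 - \lambda$, which leads to the kernels
\[
K_{q,\theta}(x) := c_q(|x|^2-\lambda)\, e\big( (|x|^2-\lambda) z \big),
\qquad x \in \Z^d.
\]
The first factor is $q$-periodic in $x$. Denote its Fourier coefficients and
their maximum by
\[
\Kl(q;m) := q^{-d} \sum_{b \in (\Z/q)^d} c_q(|b|^2-\lambda)\, e(-b \cdot m/q),
\qquad
W(q) := \max_{m \in \Z^d} |\Kl(q;m)| .
\]
The second lemma bounds one kernel, and the third sums over the moduli.

\begin{lemma}\label{lemma:kernel}
For all $q \in \N$ and $\theta \in \R$,
\[
\| K_{q,\theta} \|_{\ell^\infty} \lesssim q
\qquad \text{and} \qquad
\| \widehat{K_{q,\theta}} \|_{L^\infty} \lesssim W(q)\, |z|^{-d/2} (1+\rho)^d .
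\]
\end{lemma}

\begin{lemma}\label{lemma:sum}
If $d \geq 4$ and $\frac{4}{d+1} \leq s \leq 1$, then for every $\epsilon > 0$,
\[
\Sigma := \sum_{q=1}^\infty q^{1-s}\, W(q)^s\, e^{-q/\sqrt{\lambda}}
\lesssim_\epsilon \lambda^\epsilon .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Put $s := 2/p'$. The hypothesis on $p$ says that $\frac{4}{d+1} \leq s \leq 1$,
and in particular $ds/2 \geq 8/5$. By density we may assume that $f$ has finite
support. Lemma~\ref{lemma:delta} gives
\[
{\bf 1}_{S_\lambda} * f
= \kappa_\lambda \sum_{q=1}^\infty \int_\R g(\rho)\, K_{q,\theta} * f \, d\theta .
\]
Apply Minkowski's inequality, \eqref{eq:RT} and Lemma~\ref{lemma:kernel}. Since
$|g(\rho)| (1+\rho)^d \lesssim e^{-\rho} \leq e^{-q/\sqrt{\lambda}}$, the sum
and the integral separate:
\[
\| {\bf 1}_{S_\lambda} * f \|_{\ell^{p'}}
\lesssim
\Sigma \cdot \int_\R \frac{d\theta}{|\theta + i/\lambda|^{ds/2}} \cdot \| f \|_{\ell^p}
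\lesssim
\Sigma \cdot \lambda^{\frac{ds}{2}-1} \| f \|_{\ell^p} .
\]
Dividing by $N_d(\lambda)$ and using \eqref{eq:count}, we get
$\| A_\lambda f \|_{\ell^{p'}} \lesssim
\Sigma \cdot \lambda^{-\frac{d}{2}(1-s)} \| f \|_{\ell^p}$.
As $1-s = \frac{2}{p}-1$, Lemma~\ref{lemma:sum} finishes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lemma:delta}}

Define
\[
G(r) := e^{-\pi r^2/2} - 2e^{-2\pi r^2}
\qquad \text{and} \qquad
g(r) := \sum_{j \in \Z \setminus \{0\}} G(jr) = 1 + \sum_{j \in \Z} G(jr).
\]
Apply \eqref{eq:Gaussian} to each of the two Gaussians in the last sum. Both
main terms equal $\sqrt{2}/r$, so they cancel and $|g(r)| \leq 4$ for all $r>0$.
For $r \geq 1$ we have $0 < G(r) < e^{-\pi r^2/2}$, and hence
\[
0 < g(r) \leq 2\sum_{j=1}^\infty e^{-\pi j r^2/2}
= \frac{2}{e^{\pi r^2/2}-1} \leq \frac23 .
\]
Thus $|g(r)| \lesssim e^{-r^2}$, and
$\kappa_\lambda := (1-g(\sqrt{\lambda}))^{-1}$ lies in $(0,3]$.

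For $t \in \R$ consider the lattice
\[
L := \big\{ \sqrt{\lambda}\, \big( q(t + i/\lambda) - a \big) : (a,q) \in \Z^2 \big\}
\subset \C = \R^2 .
\]
It has covolume one, so its dual lattice is its rotation $iL$. The Fourier
transform of $e^{-\pi|v|^2/2}$ on $\R^2$ is $2e^{-2\pi|v|^2}$. Poisson summation
therefore says that $\sum_{v \in L} G(|v|) = 0$, that is,
\[
\sum_{v \in L \setminus \{0\}} G(|v|) = 1 .
\]
Every nonzero point of $\Z^2$ is, in exactly one way, a nonzero integer multiple
of either $(1,0)$ or a coprime pair $(a,q)$ with $q \geq 1$. Grouping the terms
accordingly yields the partition of unity
\[
1 - g(\sqrt{\lambda})
=
\sum_{q=1}^\infty \ \sum_{\substack{a \in \Z \\ \gcd(a,q)=1}}
g\Big( q\sqrt{\lambda}\, \Big| t - \frac{a}{q} + \frac{i}{\lambda} \Big| \Big).
\]
Multiply by $e(nt)$, integrate over $0 \leq t \leq 1$, and substitute
$t = a/q + \theta$. As $a$ runs through a residue class modulo $q$, the ranges
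of $\theta$ tile $\R$. Therefore
\[
\kappa_\lambda^{-1}\, {\bf 1}_{\{0\}}(n)
=
\sum_{q=1}^\infty c_q(n) \int_\R g(\rho)\, e(n\theta) \, d\theta ,
\]
with absolute convergence by the decay of $g$. Multiplying by
$e^{-2\pi n/\lambda}$ leaves the left side unchanged and turns $e(n\theta)$ into
$e(nz)$. This is \eqref{eq:delta}. \qed

\subsection{Proof of Lemma~\ref{lemma:kernel}}

The first bound holds because $|c_q| \leq q$ and
$|e((|x|^2-\lambda)z)| \leq e^{2\pi}$. For the second, recall that the Fourier
transform of $e(z|x|^2)$ on $\R^d$ is
\[
\Phi(\xi) := (-2iz)^{-d/2}\, e\Big( -\frac{|\xi|^2}{4z} \Big),
\qquad
|\Phi(\xi)| = |2z|^{-d/2} \exp\Big( -\frac{\pi |q\xi|^2}{2\rho^2} \Big).
\]
Expand $c_q(|x|^2-\lambda) = \sum_{m \in (\Z/q)^d} \Kl(q;m)\, e(m \cdot x/q)$
and apply Poisson summation to each term. This gives
\[
\widehat{K_{q,\theta}}(\xi)
= e(-\lambda z) \sum_{m \in \Z^d} \Kl(q;m)\, \Phi(\xi - m/q).
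\]
Since $|e(-\lambda z)| = e^{2\pi}$, using \eqref{eq:Gaussian} in each coordinate
we obtain
\[
|\widehat{K_{q,\theta}}(\xi)|
\lesssim
W(q)\, |z|^{-d/2} \sum_{m \in \Z^d} e^{-\pi|m - q\xi|^2/(2\rho^2)}
\leq
W(q)\, |z|^{-d/2} (1+\sqrt{2}\rho)^d . \qed
\]

\subsection{Proof of Lemma~\ref{lemma:sum}}

If $q_1$ and $q_2$ are coprime, then $c_{q_1q_2} = c_{q_1} c_{q_2}$. By the
Chinese remainder theorem, the coefficients $\Kl(q_1q_2;\cdot)$ are then exactly
the products of a coefficient $\Kl(q_1;\cdot)$ and a coefficient
$\Kl(q_2;\cdot)$. Hence $W$ is multiplicative. Opening the Ramanujan sum, we
have
\[
\Kl(q;m)
= q^{-d} \sum_{a \in (\Z/q)^*} e\Big( -\frac{a\lambda}{q} \Big)
\prod_{j=1}^d \ \sum_{b \in \Z/q} e\Big( \frac{ab^2 - m_j b}{q} \Big).
\]
The squared modulus of each inner sum is at most
$\sum_{h \in \Z/q} \big| \sum_{b \in \Z/q} e(2ahb/q) \big| \leq 2q$.
Consequently
\begin{equation}\label{eq:allq}
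W(q) \leq 2^{d/2} q^{1-\frac{d}{2}}
\quad \text{for all} \quad q \in \N.
\end{equation}
Now let $q = \varpi$ be a prime not dividing $2\lambda$. Completing the square
shows that the $j$th inner sum equals
$\tau \chi(a)\, e(-\overline{4a}\, m_j^2/\varpi)$, where $\chi$ is the Legendre
symbol and $\tau$ is the quadratic Gauss sum, of modulus $\sqrt{\varpi}$. So
\eqref{eq:Weil} with $\psi = \chi^d$ and $u = -\lambda$ gives
\begin{equation}\label{eq:goodq}
W(\varpi) \leq 2\varpi^{\frac{1-d}{2}}
\quad \text{for} \quad \varpi \nmid 2\lambda.
\end{equation}

The function $B(q) := q^{1-s} W(q)^s$ is multiplicative. By \eqref{eq:allq} and
\eqref{eq:goodq},
\begin{align*}
B(q) &\leq 2^{d/2} q^{-\beta} \quad \text{for all } q,
& \beta &:= \tfrac{ds}{2} - 1 \geq \tfrac35, \\
B(\varpi) &\leq 2 \varpi^{-\alpha} \quad \text{for } \varpi \nmid 2\lambda,
& \alpha &:= \tfrac{(d+1)s}{2} - 1 \geq 1.
\end{align*}
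We may assume that $\epsilon \leq 1$. Then $e^{-y} \leq y^{-\epsilon}$ for all
$y>0$, and so
\[
\Sigma
\leq \lambda^{\epsilon/2} \sum_{q=1}^\infty \frac{B(q)}{q^{\epsilon}}
= \lambda^{\epsilon/2} \prod_{\varpi} \sum_{k=0}^\infty
\frac{B(\varpi^k)}{\varpi^{k\epsilon}} .
\]
For a suitable $C_d$, every Euler factor is at most $1 + C_d \varpi^{-\beta}$,
and those with $\varpi \nmid 2\lambda$ are at most
$1 + 2\varpi^{-\alpha-\epsilon} + C_d \varpi^{-6/5}$. Therefore
\begin{equation}\label{eq:Euler}
\Sigma \lesssim \lambda^{\epsilon/2}\, \zeta(\alpha+\epsilon)^2\, P(\lambda),
\quad \text{where} \quad
P(\lambda) := \prod_{\varpi \mid \lambda} (1 + C_d \varpi^{-\beta}).
\end{equation}
Finally, $1 + C_d\varpi^{-\beta} \leq \varpi^{\epsilon/2}$ once $\varpi$ is large
in terms of $d$ and $\epsilon$. Thus
$P(\lambda) \lesssim_\epsilon \lambda^{\epsilon/2}$, and the lemma follows. \qed

\begin{remark}\label{remark:loss}
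The implicit constant in \eqref{eq:Euler} does not depend on $\epsilon$, so the
loss in \eqref{eq:main} can be made explicit. If $p > \frac{d+1}{d-1}$, then
$\alpha > 1$ and we may let $\epsilon \to 0$. This replaces $\lambda^\epsilon$
by $P(\lambda)$, which is bounded in terms of the number of prime factors of
$\lambda$, as in \cite{KL}. If $p > \frac{d}{d-2}$, then $\beta > 1$ and
$P(\lambda)$ is bounded uniformly in $\lambda$. At $p = \frac{d+1}{d-1}$, the
choice $\epsilon = 1/\log(3\lambda)$ replaces $\lambda^\epsilon$ by
$(\log 3\lambda)^2 P(\lambda)$.
\end{remark}

\section{Further questions}\label{section:questions}

Our proof takes absolute values in $q$ and in $\theta$, and so ignores any
cancellation between the kernels $K_{q,\theta}$.

\begin{question}
Can such cancellation be used to remove the loss at $p = \frac{d+1}{d-1}$ when
$\lambda$ is prime?
\end{question}

\begin{question}
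Is there a comparably short proof of the theorem of Han--Yang in the range
$\frac{d+2}{d} \leq p < \frac{d+1}{d-1}$?
\end{question}

\end{document}
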